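# Higher butterflies and the localization of internal $n$-groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbad, Mantovani, Metere and Vitale proved that butterflies form the bicategory of fractions of internal groupoids in a semi-abelian category satisfying "Huq = Smith". We extend this theorem to internal $n$-groupoids for all $1\le n\le\infty$, with no commutator hypothesis. For every regular category we construct a simplicial set of $n$-butterflies and prove that it presents the $\infty$-categorical localization at the weak equivalences. It is a quasi-category if $n=\infty$ or if regular epimorphisms are effective descent morphisms, and its composition is explicit. In a semi-abelian category we characterize $n$-butterflies by exactness conditions on a triangular double complex. For $n=1$ this complex is the usual butterfly diagram.

## 1. Introduction

### 1.1 Previous results

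Noohi [No] described weak morphisms between crossed modules of groups by butterflies. The main theorem of [AMMV] internalizes this. If $\mathcal C$ is semi-abelian and satisfies "Huq = Smith", then crossed modules and butterflies form the bicategory of fractions of the 2-category of groupoids in $\mathcal C$ with respect to weak equivalences.

In dimension one the hypotheses have since been weakened. Mantovani, Metere and Vitale [MMV] treat efficiently regular categories, using *fractors*, the denormalized form of butterflies. Roberts [Ro] and Meyer–Zhu [MZ] prove related theorems for anafunctors and bibundles over a site.

In higher dimensions the best results I know are the following.

* Dungan [Du] introduced $n$-butterflies for reduced crossed complexes. This concerns groups, and only a subclass of homotopy types.
* Internal $n$-groupoids form (possibly incomplete) categories of fibrant objects [BG, RZ]. This describes the mapping spaces of the localization, up to weak homotopy equivalence, by categories of spans. Categories of fibrant objects also have quasi-categories of frames [KS]. Neither construction gives butterflies when $n=1$.
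* Li [Li] defined right principal bibundles of $n$-groupoids as simplicial objects over $\Delta^1$. For $n=2$ he constructed their composition and proved it unital and associative up to equivalence. For Lie $n$-groupoids, biprincipal bibundles are known to describe Morita equivalence; see the account in [AKR, §2].

### 1.2 Results

Let $\mathcal C$ be a regular category, and call its regular epimorphisms *covers*. Fix $1\le n\le\infty$.

For a simplicial set $K$, let $\Delta/K$ be the category of simplices $\sigma\colon\Delta^m\to K$. A *$K$-object* is a functor $X\colon(\Delta/K)^{op}\to\mathcal C$. It extends to finite simplicial sets $A$ over $K$ in such a way that $A\mapsto X(A)$ takes finite colimits to limits. Its *fibre* $X_a$ at a vertex $a$ of $K$ is a simplicial object of $\mathcal C$.

**Definition.** A $K$-object $X$ is an *$n$-fibration* if, for all $\sigma\colon\Delta^m\to K$ and $0\le i<m$, the restriction
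$$X(\sigma)\to X(\Lambda^m_i)$$
is a cover, and is an isomorphism when $m>n$. Let $\mathcal B_n(\mathcal C)$ be the simplicial set whose $k$-simplices are the $n$-fibrations over $\Delta^k$. Its edges are called *$n$-butterflies*.

The vertices of $\mathcal B_n(\mathcal C)$ are the usual internal $n$-groupoids, that is, the simplicial objects satisfying the above condition for all $0\le i\le m$ (see Lemma 1). Write $\mathrm{Grpd}_n(\mathcal C)$ for their category. Its weak equivalences are recalled in §2.

**Theorem A.** *Let $\mathcal C$ be regular and $1\le n\le\infty$. There is a map $\gamma\colon\operatorname{Ner}\mathrm{Grpd}_n(\mathcal C)\to\mathcal B_n(\mathcal C)$, which is the identity on vertices, with the following properties.*

*(a) For every quasi-category $\mathcal Q$, the functor*
$$\gamma^*\colon\operatorname{Fun}(\mathcal B_n(\mathcal C),\mathcal Q)\to\operatorname{Fun}(\operatorname{Ner}\mathrm{Grpd}_n(\mathcal C),\mathcal Q)$$
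*is fully faithful. Its essential image consists of the functors that invert weak equivalences.*

*(b) If $n=\infty$, or if covers in $\mathcal C$ are effective descent morphisms, then $\mathcal B_n(\mathcal C)$ is a quasi-category.*

*(c) An $n$-butterfly $E$ is invertible in the homotopy category of $\mathcal B_n(\mathcal C)$ if and only if all the maps $E(\sigma)\to E(\Lambda^m_m)$ are also covers.*

The descent hypothesis holds in all efficiently regular categories, hence in all Barr-exact and all semi-abelian ones. In these categories, therefore, $n$-butterflies compose with all higher coherences, and every morphism of the localization is represented by a single $n$-butterfly. No projective objects are needed. Example 8 shows that the hypothesis in (b) cannot simply be omitted.

Now let $\mathcal C$ be homological (pointed, regular and protomodular), for instance semi-abelian. A $\Delta^1$-object $E$ with fibres $H$ and $G$ is the same as a doubly augmented bisimplicial object
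$$E_{p,q}=E(\Delta^p\star\Delta^q),\qquad E_{p,-1}=H_p,\qquad E_{-1,q}=G_q.$$
Its *double Moore complex* is
$$N_{p,q}=\bigcap_{a=1}^p\ker d^h_a\ \cap\ \bigcap_{b=1}^q\ker d^v_b\ \subseteq E_{p,q},$$
with differentials $d_0^h$ and $d_0^v$. A complex is *exact* if each differential is a cover onto the kernel of the next.

**Theorem B.** *Let $\mathcal C$ be homological. A $\Delta^1$-object $E$ is an $n$-butterfly if and only if:*

1. *the complex $\cdots\to N_{p,1}\to N_{p,0}\to N_{p,-1}\to0$ is exact for every $p\ge0$;*
2. *the complex $\cdots\to N_{1,q}\to N_{0,q}\to N_{-1,q}\to0$ is exact for every $q\ge1$;*
3. *$N_{p,q}=0$ whenever $p,q\ge0$ and $p+q>n$.*

*It is invertible if and only if the complex in 2 is also exact for $q=0$.*

For $n=1$ this gives an extension $0\to N_1G\to E_{0,0}\to H_0\to0$ crossed by a complex $N_1H\to E_{0,0}\to G_0$. This is the butterfly diagram, and the invertible butterflies are the flippable ones.

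For $n=2$ it gives three exact sequences
$$0\to N_2G\to N_{0,1}\to E_{0,0}\to H_0\to0,$$
$$0\to N_{1,1}\to N_{1,0}\to N_1H\to0,\qquad 0\to N_{1,1}\to N_{0,1}\to N_1G\to0,$$
and a complex $N_2H\to N_{1,0}\to E_{0,0}\to G_0$. The actions and higher pairings are carried by the bisimplicial structure. For groups, these are butterflies between arbitrary 2-crossed modules.

**Corollary C.** *The main theorem of [AMMV] holds in every semi-abelian category, with crossed modules in Janelidze's sense and the same definition of butterfly. Moreover, the bicategory of butterflies is the $\infty$-categorical localization of the ordinary category of internal groupoids.*

### 1.3 What is new

To my knowledge, Theorems A and B are new for $n\ge2$, including over general semi-abelian categories satisfying "Huq = Smith". The first assertion of Corollary C can also be deduced from [MMV]. It is included to show that Theorem A contains the theorem of [AMMV].

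The edges of $\mathcal B_n(\mathcal C)$ are Li's bibundles, up to conventions. For $\mathcal C=\mathrm{Set}$ and $n=\infty$, Theorem A is a form of the straightening theorem [HTT, HM, Ci]. From that theory I borrow the universe of left fibrations, the relative nerve, and Voevodsky's equivalence extension argument [KL]. The truncation in §4 is modelled on Duskin's fundamental $n$-groupoid and on [HTT, §2.3.4].

The usual proofs that the universe is a quasi-category use minimal fibrations or infinite colimits, which are not available in $\mathcal C$. Section 4 replaces them with a finite-limit formula and a descent argument.

## 2. Preliminaries

### 2.1 Points

After enlarging the universe, we may assume that $\mathcal C$ is small. A *point* is a functor $P\colon\mathcal C\to\mathrm{Set}$ preserving finite limits and covers. By Barr's theorem [Ba], points jointly reflect isomorphisms, hence also covers and finite limits.

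A $K$-object $X$ gives a simplicial set $PX$ over $K$, with $\operatorname{Hom}_K(A,PX)=P(X(A))$ for finite $A$. Thus $X$ is an $n$-fibration if and only if every $PX$ is one. In $\mathrm{Set}$, an $\infty$-fibration is a left fibration.

A morphism of $n$-fibrations over $K$ is a *weak equivalence* if every point sends it to a fibrewise weak homotopy equivalence. For groupoids this means internally fully faithful and essentially surjective, as in [AMMV].

All our constructions commute with points. Once an object has been constructed in $\mathcal C$, we may therefore check its properties in $\mathrm{Set}$.

### 2.2 Left fibrations

We use the following standard facts [HTT, §§2.1, 2.2.3 and Proposition 4.1.1.3]. Homotopies are always fibrewise.

* **(F1)** Left anodyne maps are closed under composition and pushout. The inclusion of the least element of a poset into its nerve is left anodyne. If $A\subseteq B\subseteq B'$, and both $A\subseteq B$ and $A\subseteq B'$ are left anodyne, then so is $B\subseteq B'$.
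* **(F2)** Let $Y\to K$ be a left fibration and let $A\subseteq B$ lie over $K$. Then $\operatorname{Map}_K(B,Y)\to\operatorname{Map}_K(A,Y)$ is a Kan fibration between Kan complexes. It is a trivial fibration if $A\subseteq B$ is left anodyne.
* **(F3)** A fibrewise weak equivalence of left fibrations factors as the inclusion of a fibrewise strong deformation retract followed by a trivial Kan fibration.
* **(F4)** A left fibration is a Kan fibration if and only if its transport maps between fibres are homotopy equivalences.

**Lemma 1.** *Let $Y\to K$ be a left fibration of simplicial sets, and let $n$ be finite. The following are equivalent.*

*(i) $Y$ is an $n$-fibration.*

*(ii) For $m>n$, fillers of $\Lambda^m_0$ over a given simplex of $K$ are unique.*

*(iii) Every homotopy $B\times\Delta^1\to Y$ that is constant on $\operatorname{sk}_{n-1}B$ is constant.*

*Proof.* (i)⇒(iii). By induction on skeleta, it suffices to treat $B=\Delta^m$ with $m\ge n$ and a homotopy constant on $\partial\Delta^m$. The prism is obtained from $\Delta^m\times\{0\}\cup\partial\Delta^m\times\Delta^1$ by filling horns $\Lambda^{m+1}_m,\dots,\Lambda^{m+1}_0$. These fillers are unique, so the homotopy is the constant one.

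(iii)⇒(i). By (F2), two fillers of $\Lambda^m_i$ are homotopic relative to $\Lambda^m_i$. This horn contains $\operatorname{sk}_{n-1}\Delta^m$ when $m>n$.

(i)⇒(ii) is clear.

(ii)⇒(i). Let $x,x'$ be $m$-simplices, $m\ge n$, that are homotopic relative to the boundary. By (F2), deform $s_0x$ relative to $\Lambda_0^{m+1}$, using the given homotopy on the face $d_0$. The result $z$ fills the same horn as $s_0x$ and has $d_0z=x'$. By (ii), $x=x'$.

Now take two fillers of $\Lambda^m_i$, with $m>n$ and $i<m$. By (F2) their $i$-th faces are homotopic relative to the boundary, hence equal. The fillers therefore agree on $\Lambda^m_0$, so they coincide. ∎

When $K=\Delta^0$, $Y$ is a Kan complex, and the proof of (iii)⇒(i) also applies to $\Lambda^m_m$. So the $n$-fibrations over $\Delta^0$ are exactly the $n$-groupoids.

Call a family of subcomplexes $V_I\subseteq V$, indexed by the subsets $I\subseteq[m]$, *admissible* if
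$$V_\emptyset=\emptyset,\qquad V_{[m]}=V,\qquad V_{I\cap J}=V_I\cap V_J,$$
and $V_{\{\min I\}}\subseteq V_I$ is left anodyne for every nonempty $I$. For a subcomplex $D\subseteq\Delta^m$, let $V_D$ be the union of the $V_I$ over the faces $I$ of $D$. The assignment $D\mapsto V_D$ preserves unions and intersections.

**Lemma 2.** *For an admissible family and $0\le i<m$, both inclusions $V_{\{0\}}\subseteq V_{\Lambda^m_i}\subseteq V$ are left anodyne.*

*Proof.* Call a nonempty subcomplex $D$ *good* if $V_{\{\min D\}}\subseteq V_D$ is left anodyne, where $\min D$ is its least vertex. Faces are good.

Suppose that $D$, $D'$ and $D\cap D'$ are good and that $\min D'$ lies in $D$. By (F1), $V_{D\cap D'}\subseteq V_{D'}$ is left anodyne, and so is its pushout $V_D\subseteq V_{D\cup D'}$. Hence $D\cup D'$ is good.

By induction on the number of faces, every nonempty union of faces containing $0$ is good. This covers $\Lambda^m_0$.

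For $0<i<m$, write $\Lambda^m_i=D\cup d_0\Delta^m$, where $D=\bigcup_{a\ne0,i}d_a\Delta^m$ is good. The intersection $D\cap d_0\Delta^m$ is the horn $\Lambda^{m-1}_{i-1}$ on $\{1,\dots,m\}$. It contains the vertex $1$ and is good by induction on $m$. So $\Lambda^m_i$ is good.

The second inclusion is left anodyne by (F1). ∎

**Lemma 3.** *Let $T$ be a functor from $\Delta/K'$ to finite simplicial sets over $K$. Suppose that, for every $\sigma$, the maps $T(\sigma|_I)\to T(\sigma)$ are injective and their images form an admissible family, where $T(\sigma|_\emptyset)=\emptyset$. If $X$ is an $\infty$-fibration over $K$, then $\sigma\mapsto X(T\sigma)$ is an $\infty$-fibration over $K'$.*

*Proof.* Put $V_I=T(\sigma|_I)$. Every simplex of $T\sigma$ lies in a least $V_I$. So $V_{\Lambda^m_i}$ is the colimit of the $V_I$ over the faces of $\Lambda^m_i$. The horn restriction of the new object is therefore $X(T\sigma)\to X(V_{\Lambda^m_i})$. It is a cover by Lemma 2 and (F2). ∎

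## 3. The universal property

### 3.1 Extending weak equivalences

**Lemma 4.** *Let $A\subseteq K$, let $Y$ be an $n$-fibration over $K$, and let $f\colon X\to Y|_A$ be a weak equivalence of $n$-fibrations over $A$. Then $f$ extends to a weak equivalence $X'\to Y$ of $n$-fibrations over $K$.*

*Proof.* Define
$$X'(\sigma)=X(\sigma^{-1}A)\times_{Y(\sigma^{-1}A)}Y(\sigma),$$
choosing $X'(\sigma)=X(\sigma)$ when $\sigma$ lies in $A$. On each fibre, $X'\to Y$ is either a fibre of $f$ or an isomorphism. It remains to show that $X'$ is an $n$-fibration, which we check in $\mathrm{Set}$. There, a map $B\to X'$ over $K$ is a map $B\to Y$ together with a lift through $f$ of its restriction to $B|_A$.

If $f$ is a trivial Kan fibration, this description shows that $X'\to Y$ is one too. The construction applied to a composite is the construction applied twice. So, by (F3), to prove that $X'$ is a left fibration we may assume that $f$ is the inclusion of a strong deformation retract.

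In that case $X'\subseteq Y$ and $X'\cap Y|_A=X$. The deformation of $Y|_A$ glues with the constant homotopy of $X'$. By (F2), the result extends to a homotopy of $Y$ starting at the identity. Its other end sends $Y|_A$ into $X$, so it lands in $X'$, and it fixes $X'$. Thus $X'$ is a retract of $Y$ over $K$, and hence a left fibration.

Finally, for general $f$ and finite $n$, a homotopy $B\times\Delta^1\to X'$ consists of homotopies $B\times\Delta^1\to Y$ and $B|_A\times\Delta^1\to X$. So $X'$ inherits condition (iii) of Lemma 1. ∎

### 3.2 The relative nerve

Let $\mathcal M_k$ be the category of functors $[k]\to\mathrm{Grpd}_n(\mathcal C)$ and objectwise weak equivalences. Let $\mathcal L_k$ be the category of $n$-fibrations over $\Delta^k$ and weak equivalences. Both form simplicial objects in categories as $k$ varies.

For $F\in\mathcal M_k$ and $\sigma\colon[m]\to[k]$, let $RF(\sigma)$ be the object of families of simplices
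$$\Delta^{\{0,\dots,j\}}\to F(\sigma(j)),\qquad 0\le j\le m,$$
that are natural in $j$. This is a finite limit depending only on the diagram $F\sigma$. We choose it once for each such diagram, taking $G_m$ when $F\sigma$ is constant at $G$. Then $RF$ is a $\Delta^k$-object with fibres $F(a)$, and $R$ is strictly natural in $[k]$.

In $\mathrm{Set}$, a map $B\to RF$ over $\Delta^k$ is a natural family of maps $B_{\le a}\to F(a)$, where $B_{\le a}$ is the part of $B$ over $\Delta^{\{0,\dots,a\}}$. Let $i<m$ and $b=\sigma(m)$. For $a<b$ we have $(\Delta^m)_{\le a}\subseteq\Lambda^m_i$. Hence $RF(\sigma)\to RF(\Lambda^m_i)$ is a pullback of $F(b)_m\to F(b)(\Lambda^m_i)$, and $RF$ is an $n$-fibration.

We obtain functors $R\colon\mathcal M_k\to\mathcal L_k$. Their effect on objects defines $\gamma$.

**Lemma 5.** *The functor $R\colon\mathcal M_k\to\mathcal L_k$ induces a weak homotopy equivalence of nerves.*

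*Proof.* For $X\in\mathcal L_k$, put
$$SX(a)_m=X(\Delta^m\times\Delta^{\{a,\dots,k\}}),$$
where the product lies over $\Delta^k$ by the second projection. This is functorial in $a$ by restriction.

In $\mathrm{Set}$ we have $SX(a)=\operatorname{Map}_{\Delta^k}(\Delta^{\{a,\dots,k\}},X)$. By (F1) and (F2), evaluation $SX(a)\to X_a$ is a trivial Kan fibration. Since $\operatorname{sk}_{n-1}(B\times A)\subseteq(\operatorname{sk}_{n-1}B)\times A$, the complex $SX(a)$ inherits condition (iii) of Lemma 1. So $S$ is a functor $\mathcal L_k\to\mathcal M_k$.

There is a natural map $F\to SRF$. It sends $x\in F(a)_m$ to the family
$$\Delta^m\times\Delta^{\{a,\dots,b\}}\to\Delta^m\xrightarrow{x}F(a)\to F(b),\qquad b\ge a.$$
At each $a$ it is a section of evaluation, so it is a weak equivalence.

To compare $RS$ with the identity, let $B$ lie over $\Delta^k$ and put $LB=B\times_{\Delta^k}(\Delta^k)^{\Delta^1}$. The pullback uses the source map, and $LB$ lies over $\Delta^k$ by the target map. For a simplex $\sigma$,
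$$L\sigma=\operatorname{Ner}\{(j,b)\in[m]\times[k]:\sigma(j)\le b\}.$$
The poset defining $L(\sigma|_I)$ has least element $(\min I,\sigma(\min I))$. So $L$ satisfies the hypotheses of Lemma 3, by (F1), and $UX(\sigma)=X(L\sigma)$ defines an $\infty$-fibration.

The functor $L$ preserves colimits, and
$$L(B\times\Delta^1)=LB\times\Delta^1,\qquad \operatorname{sk}_{n-1}LB\subseteq L(\operatorname{sk}_{n-1}B).$$
Hence $UX$ inherits condition (iii) of Lemma 1 and is an $n$-fibration.

Restriction along $j\mapsto(j,\sigma(j))$, and along the inclusions $(\Delta^m)_{\le a}\times\Delta^{\{a,\dots,k\}}\subseteq L\sigma$, gives natural maps
$$X\leftarrow UX\to RSX.$$
On the fibre at $a$, these are the evaluation $SX(a)\to X_a$ and an isomorphism. Both are therefore weak equivalences. Thus $S$ induces a homotopy inverse to $R$. ∎

### 3.3 Proof of Theorem A(a)

We use the following results on Rezk's complete Segal space model structure on bisimplicial sets $Z_{k,l}$.

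* A map that is a weak homotopy equivalence for each fixed $k$ is a weak equivalence [Re, Theorem 7.2].
* A map that is a Joyal equivalence for each fixed $l$ is a weak equivalence [JT, Theorem 4.5].
* The functor $c$ given by $(cK)_{k,l}=K_k$ is a left Quillen equivalence from the Joyal model structure [JT, Theorem 4.11].
* Let $\mathcal M$ be a category with a subcategory of weak equivalences containing the isomorphisms. Let $M$ be its classification diagram: $M_{k,\bullet}$ is the nerve of the category of functors $[k]\to\mathcal M$ and objectwise weak equivalences. Then $c\operatorname{Ner}\mathcal M\to M$ presents the $\infty$-categorical localization of $\mathcal M$ [MG, Theorem 3.8].

Put $M_{k,l}=\operatorname{Ner}_l\mathcal M_k$ and $Z_{k,l}=\operatorname{Ner}_l\mathcal L_k$. There is a commutative square
$$\begin{array}{ccc}
c\operatorname{Ner}\mathrm{Grpd}_n(\mathcal C)&\xrightarrow{\ c\gamma\ }&c\,\mathcal B_n(\mathcal C)\\
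\downarrow&&\downarrow\\
M&\xrightarrow{\ R\ }&Z.
\end{array}$$
The left map presents the localization. The bottom map is a weak equivalence by Lemma 5.

A map $K\to Z_{\bullet,l}$ is a chain $X^0\to\cdots\to X^l$ of weak equivalences of $n$-fibrations over $K$. By Lemma 4, forgetting $X^0$ is a trivial Kan fibration $Z_{\bullet,l}\to Z_{\bullet,l-1}$. The map $\mathcal B_n(\mathcal C)=Z_{\bullet,0}\to Z_{\bullet,l}$ is a section of a composite of such fibrations, so it is a Joyal equivalence.

The right map is therefore a weak equivalence, and $\gamma$ presents the localization. ∎

### 3.4 Proof of Theorem A(c)

The two face maps $Z_{\bullet,1}\to\mathcal B_n(\mathcal C)$ are left inverse to the same Joyal equivalence. They therefore induce isomorphic functors on homotopy categories. So invertibility is invariant under weak equivalences of $n$-butterflies.

By the proof of Lemma 5, $E$ is then invertible if and only if $RSE=\gamma(f)$ is, where $f\colon SE(0)\to SE(1)$.

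By (a), $\gamma$ inverts weak equivalences. Also by (a), the functor from $\mathrm{Grpd}_n(\mathcal C)$ to the homotopy category of spaces induced by any point factors through $\gamma$, up to isomorphism. Hence $\gamma(f)$ is invertible if and only if $f$ is a weak equivalence.

Finally, $Pf$ represents the transport map of $PE\to\Delta^1$. The claim follows from (F4). ∎

## 4. Composition: proof of Theorem A(b)

Let $0<i<k$, put $\Lambda=\Lambda^k_i$, and let $X$ be an $n$-fibration over $\Lambda$. We must extend $X$ to an $n$-fibration over $\Delta^k$.

### Step 1. An extension by finite limits

For $\sigma\colon[m]\to[k]$, write $\sigma_a=\sigma^{-1}(a)$, and form the product poset
$$\Pi(\sigma)=\prod_{a\ne i}\sigma_a.$$
It is empty exactly when $\sigma$ lies in $\Lambda$. Let $Q(\sigma)$ be the ordinal sum of posets
$$Q(\sigma)=\sigma_0\star\cdots\star\sigma_{i-1}\star\Pi(\sigma)\star\sigma_i\star\cdots\star\sigma_k.$$
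Map it to $[k]$ by sending $\sigma_a$ to $a$ and $\Pi(\sigma)$ to $i$. Define
$$T\sigma=\Lambda\times_{\Delta^k}\operatorname{Ner}Q(\sigma),\qquad X^+(\sigma)=X(T\sigma).$$
These constructions are functorial in $\sigma$. If $\sigma$ lies in $\Lambda$, then $T\sigma$ is the simplex $\sigma$ itself. So $X^+$ extends $X$.

We check the hypotheses of Lemma 3. The poset $Q(\sigma|_I)$ is the full subposet of $Q(\sigma)$ consisting of $I$ and the tuples whose entries all lie in $I$. This gives injectivity and the intersection property. It remains to show that $\{0\}\subseteq T\sigma$ is left anodyne for every $\sigma$.

This is clear if $\sigma$ lies in $\Lambda$. Otherwise, every fibre of $Q(\sigma)\to[k]$ has a least element. For $J\subseteq[k]$, let $V_J$ be the nerve of the preimage of $J$. This family is admissible by (F1), and $V_\Lambda=T\sigma$. By Lemma 2, the inclusions $\{0\}\subseteq V_{\{0\}}\subseteq T\sigma$ are left anodyne.

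Thus $X^+$ is an $\infty$-fibration. This proves (b) for $n=\infty$. From now on $n$ is finite.

### Step 2. Truncation

For a left fibration $Y\to K$ of simplicial sets, let $[B,Y]$ be the set of maps $B\to Y$ over $K$, modulo homotopy relative to $\operatorname{sk}_{n-1}B$.

**Lemma 6.** *Suppose that the fibres of $Y$ have trivial $\pi_m$ for all $m>n$ and all base points. Then $(\tau Y)(\sigma)=[\Delta^m,Y]$ defines an $n$-fibration over $K$.*

*Proof.* For an $m$-simplex $y$ over $\sigma$, let $\Phi(y)$ be the space of extensions of $y|_{\partial\Delta^m}$ over $\sigma$, pointed by $y$. If $m\ge1$, the space of fillers of $y|_{\Lambda^m_0}$ is contractible by (F2). It fibres over $\Phi(d_0y)$ with fibre $\Phi(y)$. By induction, $\Phi(y)\simeq\Omega^mY_{\sigma(m)}$. Consequently:

$(*)$ For $m>n$, two simplices over $\sigma$ with the same boundary are homotopic relative to the boundary.

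Next, let $B\subset B'$ be subcomplexes of a simplex over $K$ that differ by one face $\Delta^m$. We claim that
$$[B',Y]\to[B,Y]\times_{[\partial\Delta^m,Y]}[\Delta^m,Y]$$
is bijective.

If $m\le n$, all the homotopies involved are constant on $\partial\Delta^m$. Maps and homotopies then glue, which proves the claim.

Let $m>n$. Surjectivity follows by extending a homotopy from $\partial\Delta^m$ to $\Delta^m$. For injectivity, take two maps on $B'$ with the same class on $B$. By homotopy extension we may assume that they agree on $B$, and then $(*)$ applies.

By induction on the number of faces, $(\tau Y)(B)=[B,Y]$ for every subcomplex $B$ of a simplex. The horn restrictions of $\tau Y$ are thus the maps $[\Delta^m,Y]\to[\Lambda^m_j,Y]$. For $j<m$ they are surjective, since $Y$ is a left fibration.

For $j<m$ and $m>n$ they are also injective. Indeed, by the trivial fibration in (F2), a homotopy between the horns of two simplices lifts to a homotopy between the simplices themselves. Moreover, the horn contains $\operatorname{sk}_{n-1}\Delta^m$. ∎

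Let $\mathcal C\subseteq\widehat{\mathcal C}$ be the exact completion of $\mathcal C$ as a regular category. The inclusion is fully faithful, and it preserves and reflects finite limits and covers.

For $\sigma\colon\Delta^m\to\Delta^k$, let $C_\sigma$ be the prism $\Delta^m\times\Delta^1$ with $(\operatorname{sk}_{n-1}\Delta^m)\times\Delta^1$ collapsed onto $\operatorname{sk}_{n-1}\Delta^m$. Consider the image of
$$X^+(C_\sigma)\to X^+(\sigma)\times X^+(\sigma).$$
At every point this is the relation of homotopy relative to the $(n-1)$-skeleton. So it is an equivalence relation, compatible with the simplicial operators. Let $Y(\sigma)$ be its quotient in $\widehat{\mathcal C}$.

For every point $P$ of $\widehat{\mathcal C}$ we have $PY=\tau(PX^+)$. The fibres of $X^+$ are those of $X$, hence $n$-groupoids. By Lemma 6, $Y$ is an $n$-fibration in $\widehat{\mathcal C}$. Over $\Lambda$ the relation is equality, by Lemma 1(iii), so $Y$ extends $X$.

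This completes the proof when $\mathcal C$ is Barr-exact.

### Step 3. Descent

Assume that covers in $\mathcal C$ are effective descent morphisms. We say that an object of $\widehat{\mathcal C}$ *lies in* $\mathcal C$ if it is isomorphic to an object of $\mathcal C$. The hypothesis has the following consequence.

$(**)$ Let $V\to U$ be a cover in $\mathcal C$ and $F\to U$ a morphism in $\widehat{\mathcal C}$. If $V\times_UF$ lies in $\mathcal C$, then so does $F$.

Indeed, the canonical descent datum on $V\times_UF$ descends to some $F'\to U$ in $\mathcal C$, and $F'\cong F$ by descent in $\widehat{\mathcal C}$.

We show that $Y(\sigma)$ lies in $\mathcal C$ for every $m$-simplex $\sigma$. If $m<n$, then $Y(\sigma)=X^+(\sigma)$.

Let $m=n$. Write $\sigma=(a_0,\dots,a_n)$, and put
$$\sigma'=d_0s_n\sigma=(a_1,\dots,a_n,a_n).$$
Regard $\Delta^{n+1}$ as lying over $s_n\sigma$, and let $D$ be the union of its faces $d_j$ with $j\ne0,n$. Then:

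* $\Lambda_0^{n+1}$ is obtained from $D$ by attaching the face $d_n$, which lies over $\sigma$, along $\Lambda^n_0$;
* $\Lambda_n^{n+1}$ is obtained from $D$ by attaching the face $d_0$, which lies over $\sigma'$, along $\Lambda^n_{n-1}$.

Both horns have unique fillers in $Y$. So, over $Y(D)$,
$$Y(D)\times_{Y(\Lambda^n_0)}Y(\sigma)\ \cong\ Y(s_n\sigma)\ \cong\ Y(D)\times_{Y(\Lambda^n_{n-1})}Y(\sigma').$$
Put $V=X^+(\sigma)$ and pull back along $V\to Y(\sigma)\xrightarrow{s_n}Y(s_n\sigma)\to Y(D)$. We get
$$V\times_{Y(\Lambda^n_0)}Y(\sigma)\ \cong\ V\times_{Y(\Lambda^n_{n-1})}Y(\sigma').$$
On these two $n$-horns $Y$ agrees with $X^+$, so both base objects lie in $\mathcal C$. Since $d_ns_n$ is the identity, $V\to Y(\Lambda_0^n)$ is the horn restriction of $X^+$, which is a cover.

By $(**)$, if $Y(\sigma')$ lies in $\mathcal C$ then so does $Y(\sigma)$. After $n$ iterations of $\sigma\mapsto\sigma'$ we reach a constant simplex, where $Y$ agrees with $X$. This settles the case $m=n$.

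For $m>n$, the object $Y(\sigma)\cong Y(\Lambda^m_0)$ is a finite limit of values in lower dimensions, so it lies in $\mathcal C$ by induction. Replacing the values outside $\Lambda$ by isomorphic objects of $\mathcal C$ gives the required extension. ∎

## 5. Proof of Theorem B

Let $\mathcal C$ be homological. It is then a regular Mal'tsev category. A morphism $U\to V$ of simplicial objects is a *Kan fibration* if all the relative horn maps
$$U_m\to U(\Lambda^m_j)\times_{V(\Lambda^m_j)}V_m,\qquad m\ge1,\ 0\le j\le m,$$
are covers. We use two known facts.

* **(H1)** Every simplicial object is Kan [CKP], and every degreewise cover is a Kan fibration [EV, Proposition 4.4].
* **(H2)** If $vu$ is a cover, then $u$ is a cover if and only if $\ker(vu)\to\ker v$ is a cover. This follows from the short five lemma for regular epimorphisms [BB, Lemma 4.2.5] and pullback stability.

Write $N_mU=\bigcap_{j\ge1}\ker d_j$ for the Moore complex, with differential $d_0$.

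**Lemma 7.** *(i) For a morphism $f\colon U\to V$ of simplicial objects, the following are equivalent:*

* *$f$ is a Kan fibration;*
* *its relative horn maps for $\Lambda^m_0$ are covers for all $m\ge1$;*
* *$N_mf$ is a cover for all $m\ge1$.*

*(ii) Let $A\to A_{-1}$ be an augmented simplicial object. Its matching maps $A_q\to M_qA$, $q\ge0$, are all covers if and only if $\cdots\to N_1A\to A_0\to A_{-1}\to0$ is exact.*

*Proof.* (i) Apply (H1) and (H2) to
$$U_m\to U(\Lambda^m_0)\times_{V(\Lambda^m_0)}V_m\to U(\Lambda^m_0).$$
The induced map on kernels is $N_mf$. So the last two conditions are equivalent, and the first clearly implies them.

Conversely, assume these conditions, and factor $f$ through its image $V'\subseteq V$. The map $U\to V'$ is a Kan fibration by (H1). Each $N_mV'\to N_mV$ with $m\ge1$ is a cover, so $V'\subseteq V$ satisfies the second condition.

Now pass to a point. By induction on dimension, a simplex of $V$ whose initial vertex lies in $V'$ belongs to $V'$. Since $V$ is a Kan complex, $V'$ is a union of its components. So the inclusion is a Kan fibration, and hence so is $f$.

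(ii) For $q=0$ the matching map is $A_0\to A_{-1}$. For $q\ge1$, apply (H1) and (H2) to $A_q\to M_qA\to A(\Lambda^q_0)$. The induced map on kernels is the map from $N_qA$ to the kernel of $d_0$ on $N_{q-1}A$. ∎

*Proof of Theorem B.* Horns lying in a single fibre give covers by (H1). For $p,q\ge0$, consider the morphisms of simplicial objects
$$f_q\colon E(\Delta^\bullet\star\Delta^q)\to E(\Delta^\bullet\star\partial\Delta^q),\qquad g_p\colon E(\Delta^p\star\Delta^\bullet)\to E(\partial\Delta^p\star\Delta^\bullet).$$
The horn restrictions of $E$ at $\Delta^p\star\Delta^q$ are as follows.

* At a vertex $j$ of $\Delta^p$ with $p\ge1$, the horn is $\Lambda^p_j\star\Delta^q\cup\Delta^p\star\partial\Delta^q$, and the restriction is a relative horn map of $f_q$. If $p=0$, the restriction is the degree-zero component of $f_q$.
* Symmetrically, at a vertex of $\Delta^q$ with $q\ge1$, the restriction is a relative horn map of $g_p$. If $q=0$, it is the degree-zero component of $g_p$.

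The definition of an $\infty$-fibration omits only the horn at the last vertex. By Lemma 7(i), $E$ is therefore an $\infty$-butterfly if and only if $N_pf_q$ is a cover for all $p,q\ge0$ and $N_qg_p$ is a cover for all $p\ge0$, $q\ge1$. In that case the omitted horns give covers if and only if every $N_0g_p$ is a cover.

Since limits commute, $N_pf_q$ is the $q$-th matching map of the augmented simplicial object $q\mapsto N_p(E_{\bullet,q})$. The augmented Moore complex of this object is $N_{p,*}$. The symmetric statement holds for $N_qg_p$. Lemma 7(ii) now gives conditions 1 and 2. Together with Theorem A(c), it also gives the criterion for invertibility.

It remains to treat finite $n$, assuming conditions 1 and 2. Let $K_{p,q}$ be the kernel of $E_{p,q}\to E(\Lambda_0^{p+q+1})$. A cover with zero kernel is an isomorphism. So, by Lemma 1(ii), $E$ is an $n$-butterfly if and only if $K_{p,q}=0$ whenever $p+q+1>n$.

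For $p,q\ge0$ we have $K_{p,q}=\ker(N_{p,q}\to N_{p,q-1})$. On the two fibres we have $K_{p,-1}=N_{p,-1}$ and $K_{-1,q}=N_{-1,q}$. By exactness, $K_{p,q}$ is the image of $N_{p,q+1}$ when $p\ge0$, and $K_{-1,q}$ is the image of $N_{0,q}$. So condition 3 implies the required vanishing.

Conversely, assume this vanishing, and let $p,q\ge0$ with $p+q>n$. The differential $N_{p,q}\to N_{p,q-1}$ has kernel $K_{p,q}=0$ and image $K_{p,q-1}=0$. Hence $N_{p,q}=0$. ∎

## 6. Dimension one: proof of Corollary C

Let $\mathcal C$ be semi-abelian. Write $s$ and $t$ for source and target, so that $N_1G=\ker s$ and $\partial=t|_{N_1G}$. The conventions of [AMMV] differ from these by inversion of arrows.

A *fractor* from $H$ to $G$ is a span $H_0\xleftarrow{\lambda}E\xrightarrow{\rho}G_0$ with commuting actions of $H$ and $G$, such that $\lambda$ is a cover and
$$E\times_{G_0}G_1\to E\times_{H_0}E,\qquad(e,g)\mapsto(e,e\cdot g),\tag{1}$$
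is an isomorphism. Using inverses, we write both actions on the right. Fractors form a bicategory with invertible 2-cells [MMV]. The composite $E\otimes E'$ is the quotient of $E\times_{G_0}E'$ by $(e,e')\sim(e\cdot g,e'\cdot g)$.

**Butterflies are fractors, without "Huq = Smith".** A butterfly in the sense of [AMMV] consists of a span $(\lambda,\rho)$ as above and maps $\kappa\colon N_1H\to E$ and $\iota\colon N_1G\to E$, such that:

* $\lambda\kappa=\partial$, $\rho\iota=\partial$ and $\rho\kappa=0$;
* $(\iota,\lambda)$ is a short exact sequence;
* $\kappa$ and $\iota$ are precrossed modules for the actions of $E$ through $\lambda$ and $\rho$ respectively.

Precrossed modules correspond to reflexive graphs in every semi-abelian category [Ja]. So the last condition says precisely that there are morphisms
$$E\times_{\lambda,s}H_1\to E,\qquad E\times_{\rho,s}G_1\to E$$
with $e\cdot1=e$, and with $0\cdot h=\kappa(h)$ and $0\cdot g=\iota(g)$ on the kernels.

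The kernel and the section of a split epimorphism are jointly epic. Hence the equations $\lambda\kappa=\partial$, $\rho\kappa=0$, $\rho\iota=\partial$ and $\lambda\iota=0$ are equivalent to
$$\lambda(e\cdot h)=t(h),\quad\rho(e\cdot h)=\rho(e),\quad\rho(e\cdot g)=t(g),\quad\lambda(e\cdot g)=\lambda(e).$$
The identities
$$(e\cdot h)\cdot h'=e\cdot(hh'),\quad(e\cdot g)\cdot g'=e\cdot(gg'),\quad(e\cdot h)\cdot g=(e\cdot g)\cdot h$$
are then automatic. Indeed, each holds on the section and on the kernel of the split epimorphism that forgets the last variable.

By the split short five lemma over $E$, the map (1) is an isomorphism if and only if $\iota$ is a kernel of $\lambda$. By joint epimorphy again, a map of spans is equivariant if and only if it commutes with $\kappa$ and $\iota$. Finally, $E\otimes E'$ is the cokernel of $\langle\iota,\kappa'\rangle$, which is the composite defined in [AMMV]. So butterflies and fractors form the same bicategory.

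**Comparison with $\mathcal B_1(\mathcal C)$.** Inner horns in a $1$-fibration have unique fillers. Up to the choice of pullbacks, a $1$-fibration over $\Delta^k$ therefore consists of:

* groupoids $G^0,\dots,G^k$;
* spans $G_0^a\leftarrow E^{ab}\to G_0^b$ for $a\le b$, with $E^{aa}=G^a_1$;
* associative and unital compositions $E^{ab}\times_{G^b_0}E^{bc}\to E^{ac}$.

The remaining horn conditions say that each $E^{ab}\to G^a_0$ is a cover and that each map
$$E^{ab}\times_{G^b_0}E^{bc}\to E^{ab}\times_{G^a_0}E^{ac}$$
is an isomorphism. The first condition, together with the second for $b=c$, says that $E^{ab}$ is a fractor. The second condition for $b<c$ then follows by passing to points, since an equivariant map between principal homogeneous $G^c$-sets is bijective.

The compositions amount to an associative family of 2-cells $E^{ab}\otimes E^{bc}\to E^{ac}$. These data are exactly a $k$-simplex of the Duskin nerve of the bicategory of butterflies. Forgetting the chosen pullbacks is thus a trivial Kan fibration from $\mathcal B_1(\mathcal C)$ to that nerve.

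Under this map, $\gamma$ sends $f\colon H\to G$ to the fractor $H_0\times_{G_0}G_1$, with the usual composition isomorphisms. This is the split butterfly of $f$, so we recover the homomorphism $\mathcal F$ of [AMMV] on the underlying category. Theorem A(a) now gives the second assertion of Corollary C.

For the first assertion we use the dual of [HA, Proposition 1.3.4.7]. It concerns a category enriched in Kan complexes, with a class of weak equivalences containing the isomorphisms and satisfying two-out-of-three. If the cotensors $G^{\Delta^1}$ exist and the maps $G\to G^{\Delta^1}$ are weak equivalences, then the enriched category and its underlying category have the same localization.

This applies to the 2-category of internal groupoids, where $G^{\Delta^1}$ is the arrow groupoid. So $\mathcal F$ is also the localization of that 2-category. Restricting the universal property to targets that are bicategories with invertible 2-cells gives the statement of [AMMV]. ∎

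**Example 8.** Let $\mathcal C$ be the homological category of abelian groups with no element of order $4$. Regard the complexes
$$H=(0\to\mathbb Z/2),\qquad H'=(\mathbb Z\xrightarrow{2}\mathbb Z),\qquad G=(\mathbb Z/2\to0)$$
as groupoids in $\mathcal C$. The extension $\mathbb Z\xrightarrow{2}\mathbb Z\to\mathbb Z/2$ gives a butterfly from $H$ to $H'$. Reduction modulo $2$ gives a morphism $H'\to G$.

In abelian groups, their composite is the extension $\mathbb Z/2\to\mathbb Z/4\to\mathbb Z/2$. A filler of the corresponding horn $\Lambda^2_1\to\mathcal B_1(\mathcal C)$ would also be a filler in abelian groups, so it would have $E^{02}\cong\mathbb Z/4$. This group is not in $\mathcal C$. Thus $\mathcal B_1(\mathcal C)$ is not a quasi-category, although it presents the localization by Theorem A(a).

## References

* [AKR] D. Álvarez, K. Krishna, S. Ronchi, *Morphisms of double Lie groupoids: a simplicial approach*, arXiv:2609.32553.
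* [AMMV] O. Abbad, S. Mantovani, G. Metere, E. M. Vitale, *Butterflies in a semi-abelian context*, Adv. Math. 238 (2013), 140–183; arXiv:1104.4275.
* [Ba] M. Barr, *Exact categories*, in Lecture Notes in Math. 236, Springer, 1971.
* [BB] F. Borceux, D. Bourn, *Mal'cev, Protomodular, Homological and Semi-Abelian Categories*, Kluwer, 2004.
* [BG] K. Behrend, E. Getzler, *Geometric higher groupoids and categories*, in Geometry, Analysis and Probability, Birkhäuser, 2017.
* [Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge Univ. Press, 2019.
* [CKP] A. Carboni, G. M. Kelly, M. C. Pedicchio, *Some remarks on Maltsev and Goursat categories*, Appl. Categ. Structures 1 (1993).
* [Du] I. Dungan, *n-Butterflies: algebraically modeling morphisms between homotopy n-types*, arXiv:1711.01638.
* [EV] T. Everaert, T. Van der Linden, *Baer invariants in semi-abelian categories II: homology*, Theory Appl. Categ. 12 (2004).
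* [HA] J. Lurie, *Higher Algebra*, 2017.
* [HM] G. Heuts, I. Moerdijk, *Left fibrations and homotopy colimits*, Math. Z. 279 (2015).
* [HTT] J. Lurie, *Higher Topos Theory*, Princeton Univ. Press, 2009.
* [Ja] G. Janelidze, *Internal crossed modules*, Georgian Math. J. 10 (2003).
* [JT] A. Joyal, M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).
* [KL] K. Kapulkin, P. L. Lumsdaine, *The simplicial model of univalent foundations (after Voevodsky)*, J. Eur. Math. Soc. 23 (2021).
* [KS] K. Kapulkin, K. Szumiło, *Quasicategories of frames of cofibration categories*, Appl. Categ. Structures 25 (2017).
* [Li] D. Li, *Higher groupoid actions, bibundles, and differentiation*, thesis, Göttingen, 2014; arXiv:1512.04209.
* [MG] A. Mazel-Gee, *The universality of the Rezk nerve*, Algebr. Geom. Topol. 19 (2019); arXiv:1510.03150.
* [MMV] S. Mantovani, G. Metere, E. M. Vitale, *Profunctors in Mal'tsev categories and fractions of functors*, J. Pure Appl. Algebra 217 (2013).
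* [MZ] R. Meyer, C. Zhu, *Groupoids in categories with pretopology*, arXiv:1408.5220.
* [No] B. Noohi, *On weak maps between 2-groups*, arXiv:math/0506313.
* [Re] C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001).
* [Ro] D. M. Roberts, *Internal categories, anafunctors and localisations*, arXiv:1101.2363.
* [RZ] C. L. Rogers, C. Zhu, *On the homotopy theory for Lie ∞-groupoids, with an application to integrating $L_\infty$-algebras*, Algebr. Geom. Topol. 20 (2020).
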